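# A short spectral proof of disorder irrelevance and critical-shift bounds for the random walk pinning model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Lacoin proved that weak disorder is irrelevant for the random walk pinning model with $\gamma$-stable walks when $\gamma\in(\frac23,1)$. They also bounded the critical point shift for $\gamma\le\frac23$ and for the simple random walk. We give a much shorter proof that uses no renewal processes. The problem reduces to one operator inequality, which follows from the resolvent formula for a rank-one perturbation. The proof needs no monotonicity of the jump kernel, and it improves the bounds for the simple random walk in dimensions three and four.

## 1. Introduction

### The model

Let $J$ be one of the following probability kernels on $\mathbb Z^d$:

* the simple random walk (SRW) kernel with $d\ge3$, in which case we set $\alpha=\frac d2-1$;
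* $J(x)=\varphi(|x|)(1+|x|)^{-1-\gamma}$ with $d=1$, $\gamma\in(0,1)$ and $\varphi$ positive and slowly varying, in which case we set $\alpha=\frac1\gamma-1$.

Let $W$ be the rate-one continuous-time walk with kernel $J$. Write $p_t(x)=P(W_t=x)$ and $p_t=p_t(0)=L(t)t^{-1-\alpha}$. The function $L$ is slowly varying.

For $\rho\in(0,1)$, let $X$ and $Y$ be independent walks with kernel $J$ and rates $1-\rho$ and $\rho$. Denote their expectations by $\mathbf E$ and $\mathbb E$. Define

$$Z_t=\mathbf E\Big[e^{\beta\int_0^t\mathbf 1\{X_s=Y_s\}ds}\Big],\qquad F(\rho,\beta)=\lim_{t\to\infty}\frac{\log Z_t}{t},\qquad \beta_c(\rho)=\inf\{\beta>0:F(\rho,\beta)>0\}.$$

The limit exists almost surely and in $L^1$ [BS1, BL1]. Our lower bounds are proved for the lower limit, so they do not use this fact.

The annealed free energy $F(\beta)=\lim t^{-1}\log\mathbb EZ_t$ is classical (see [G, Ch. 2]). It vanishes for $\beta\le\beta_0:=(\int_0^\infty p_t\,dt)^{-1}$. For $\beta>\beta_0$ it is the positive solution of

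$$\beta\int_0^\infty e^{-F(\beta)t}p_t\,dt=1.\tag{1}$$

Since $Z_t\ge1$, Jensen's inequality gives $0\le F(\rho,\beta)\le F(\beta)$, so $\beta_c(\rho)\ge\beta_0$. Throughout, $c$ and $C$ are positive constants that depend only on $J$.

### Previous results

The best known upper bounds on $\beta_c$ are the three main theorems of Berger and Lacoin [BL1, Theorems 2.1, 2.3, 2.6]. In the stable case they assume that $J$ is non-increasing in $|x|$.

**(A)** If $\gamma\in(\frac23,1)$ and $\varphi\to1$, then $\beta_c(\rho)=\beta_0$ for small $\rho$, and
$$\lim_{\rho\downarrow0}\liminf_{\beta\downarrow\beta_0}\frac{F(\rho,\beta)}{F(\beta)}=1.$$

**(B)** If $\gamma\in(0,\frac23)$ and $\varphi\to1$, or for the SRW with $d\ge4$, then $\beta_c(\rho)-\beta_0\le C\rho^{1/(2-\nu)}$ for $\rho<\frac12$. Here $\nu=\max(1,1/\alpha)$.

**(C)** If $\gamma=\frac23$ and $\varphi(t)\sim(\log t)^\kappa$, then $\beta_c(\rho)-\beta_0\le Ce^{-c\psi(\rho)}$ for $\rho<\frac12$, where
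$$\psi(\rho)=\begin{cases}\rho^{-1/(1+3\kappa)},&\kappa>1/3,\\ (\rho\log(1/\rho))^{-1/2},&\kappa=1/3,\\ \rho^{-1/2},&\kappa<1/3.\end{cases}$$
For the SRW with $d=3$, the same holds with $\psi(\rho)=\rho^{-1/2}$.

Statement (C) differs from the printed Theorem 2.6 in two ways. First, we include a prefactor $C$. This makes no difference for small $\rho$, which is the range treated by the proof in [BL1].

Second, for $\kappa=\frac13$ the logarithm is printed there with exponent $+\frac12$. This appears to be a misprint, and we do not claim that version. The bound is obtained in [BL1, §5.1] by inverting the function

$$R(T)=\int_{1<u<s<T}\frac{L(u)^2}{L(s)^2}\,\frac{du}u\frac{ds}s .$$

For $\kappa=\frac13$ one has $R(T)\asymp(\log T)^2\log\log T$, which gives exponent $-\frac12$. We also recover their general bound in terms of $R$.

In the other direction, Birkner and Sun [BS1, BS2] bounded the SRW shift from below by $c\rho$ for $d\ge5$, by $c_\varepsilon\rho^{1+\varepsilon}$ for $d=4$, and by $\exp(-C_\varepsilon\rho^{-2-\varepsilon})$ for $d=3$. Lower bounds for stable walks are in [BL2].

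### Results

None of the following statements assumes that $J$ is monotone.

**Theorem 1.** *Let $\gamma\in(\frac23,1)$, with any slowly varying $\varphi$. For all $\rho\in(0,1)$ and $\beta\in(\beta_0,2\beta_0]$,*
$$(1-C\rho^{1/3})F(\beta)\le F(\rho,\beta)\le F(\beta).$$
*In particular, (A) holds.*

**Theorem 2.** *Let $\beta>\beta_0$ satisfy $T:=1/F(\beta)\ge1$, which is the case if $\beta\le2\beta_0$. For all $\rho\in(0,1)$,*
$$F(\rho,\beta)\ge\big(1-C(\rho\,\Theta(T))^{1/3}\big)F(\beta),$$
*where $\Theta$ is as follows.*

| Walk | $\Theta(T)$ |
|---|---|
| $\gamma=\frac23$, any $\varphi$ | $1+R(T)$ |
| SRW, $d=3$ | $\log(2T)$ |
| $\gamma\in(\frac12,\frac23)$, $\varphi\to1$ | $T^{2\alpha-1}$ |
| $\gamma=\frac12$, $\varphi\to1$; or SRW, $d=4$ | $T\log\log(3T)/\log^2(2T)$ |

**Theorem 3.** *Statements (B) and (C) hold. Moreover, for small $\rho$,*
$$\beta_c(\rho)-\beta_0\le\begin{cases}\big(R^{-1}(c/\rho)\big)^{-1/3},&\gamma=\frac23,\text{ any }\varphi,\\[2pt] e^{-c/\rho},&\text{SRW},\ d=3,\\[2pt] C\rho\,\dfrac{\log\log(1/\rho)}{\log(1/\rho)},&\text{SRW},\ d=4;\text{ or }\gamma=\frac12,\ \varphi\to1.\end{cases}$$

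The last two bounds improve the bounds $e^{-c/\sqrt\rho}$ and $C\rho$ of [BL1]. The last is within a factor $\log\log(1/\rho)$ of the order predicted in [BL1, Remark 2.5].

### What is simpler

To our knowledge, the only previous proof is that of [BL1, §§3–8 and Appendices B–C]. It uses near-critical renewal estimates based on Doney's theorem, local large deviations, and a comparison with stationary renewal processes. It then bounds exponential moments of the number of interlacings of two renewal processes. This is done separately for $\gamma<\frac23$, $\gamma=\frac23$ and $\gamma>\frac23$, the last case through a Markov chain of iterated overshoots.

We use none of these tools, and no lemma of [BL1]. Our inputs are the local limit theorem and elementary regular variation. Sections 2–4 prove Theorem 1 completely. Sections 5–6 treat the other regimes.

The use of a second moment on the scale of the correlation length follows [A] and [BL1]. Moments of this model were expressed through many-particle semigroups in [GH]. We use the classical Birman–Schwinger principle, and Section 4 is inspired by the comparison of fractional powers of point interactions in [GMS].

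## 2. Preliminaries

### Classical random walk estimates

The local limit theorem ([GK, Ch. 9], [LL, Ch. 2]) states that
$$\sup_x\big|p_t(x)/p_t-f(xp_t^{1/d})\big|\to0$$
for a continuous, strictly positive function $f$. For the SRW, $p_t\sim ct^{-d/2}$. In the stable case, $t\varphi(1/p_t)p_t^\gamma\to c$. Thus $L$ has a positive limit if $\varphi\to1$, and $L(t)\sim c(\log t)^{-\kappa/\gamma}$ if $\varphi(t)\sim(\log t)^\kappa$.

Let $T\ge1$ and $\ell=\lceil p_T^{-1/d}\rceil$, and let $|\cdot|$ be the supremum norm. Then

$$p_s(x)\ge c\ell^{-d}\qquad(T/2\le s\le T,\ |x|\le3\ell),\tag{2}$$

$$P(|W_s|>r\ell)\le Cr^{-c}\qquad(s\le T,\ r\ge1).\tag{3}$$

Bound (2) follows from the local limit theorem for large $T$, and from irreducibility for bounded $T$. For the SRW, (3) is Chebyshev's inequality. In the stable case, subadditivity of $\min(1,|\cdot|/u)$ gives
$$P(|W_s|>u)\le s\sum_yJ(y)\min(1,|y|/u)\le Cs\,\varphi(u)u^{-\gamma}.$$
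Then (3) follows from $T\varphi(\ell)\ell^{-\gamma}\le C$ and Potter's bound [BGT, Thm. 1.5.6].

### The annealed operator

We identify $\ell^2(\mathbb Z^d)$ with $L^2$ of the torus by the Fourier transform. Integrals without a specified measure are over the torus, with total mass one. Operator inequalities are in the sense of quadratic forms, unless we call them entrywise.

Let $\tau_yf(x)=f(x+y)$. The generator $\Delta=\sum_yJ(y)(\tau_y-1)$ is multiplication by $-q$, where
$$q(\xi)=\sum_yJ(y)(1-\cos\xi\cdot y)\in[0,2].$$
Since $p_t=\int e^{-tq}$, we have
$$I_a(\lambda):=\int(\lambda+q)^{-a}=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}e^{-\lambda t}p_t\,dt.$$
Karamata's theorem [BGT, §1.7] gives

$$I_a(\lambda)\asymp\lambda^{-a}p_{1/\lambda}\quad\text{on }(0,\infty),\qquad\text{for each fixed }a>1+\alpha.\tag{4}$$

(For $\lambda\ge1$, both sides are trivially of order $\lambda^{-a}$.)

Fix $\beta>\beta_0$, and write $F=F(\beta)$ and $T=1/F$. Equation (1) reads $\beta I_1(F)=1$. Jensen's inequality for the variable $1/q$, whose mean is $1/\beta_0$, gives $I_1(F)\le(\beta_0+F)^{-1}$ and $\beta_0\le\int q\le1$. Hence $F\le\beta-\beta_0$, and $T\ge1$ whenever $\beta\le2\beta_0$.

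Let $H=\Delta+\beta\mathbf 1_{\{0\}}$. In Fourier variables,
$$Hf=-qf+\beta\int f.$$
For $\lambda>0$, define the unit vector
$$\phi_\lambda=I_2(\lambda)^{-1/2}(\lambda+q)^{-1},\qquad\text{that is,}\qquad\phi_\lambda(x)=I_2(\lambda)^{-1/2}\int_0^\infty e^{-\lambda t}p_t(x)\,dt.$$
Then $H\phi_F=F\phi_F$. Also $H\le F$, because $\beta|\int f|^2\le\int(F+q)|f|^2$ by Cauchy–Schwarz.

### The first two moments

Consider the propagator in the frame of $Y$:
$$U_{s,t}(x,x')=\mathbf E\Big[e^{\beta\int_s^t\mathbf 1\{X_u=Y_u\}du}\,\mathbf 1\{X_t-Y_t=x'\}\ \Big|\ X_s-Y_s=x\Big],\qquad U_t=U_{0,t}.$$
These nonnegative matrices satisfy $U_{r,t}=U_{r,s}U_{s,t}$. They are stationary in time and independent over disjoint intervals. Also $Z_t=\sum_xU_t(0,x)$.

Between the jumps of $Y$, the matrix $U_t$ evolves with generator $H-\rho\Delta$. At a jump of size $y$, it is multiplied by $\tau_{-y}$. In particular $\|U_t\|\le e^{\beta t}$.

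Averaging over the Poisson jumps adds $\rho\Delta$ to the generator of $U_t$. It adds $\rho\sum_yJ(y)(\tau_y\otimes\tau_y-1)$ to the generator of $U_t\otimes U_t$. Therefore

$$\mathbb EU_t=e^{tH},\qquad\mathbb E[U_t\otimes U_t]=e^{t(H_1+H_2+\rho V)},\tag{5}$$

where
$$H_1=H\otimes1,\qquad H_2=1\otimes H,\qquad V=\sum_yJ(y)(\tau_y-1)\otimes(\tau_y-1).$$

Write $q=q(\xi)$ and $q'=q(\xi')$. The operator $V$ is multiplication by the real function $\sum_yJ(y)(e^{i\xi\cdot y}-1)(e^{i\xi'\cdot y}-1)$. By Cauchy–Schwarz,

$$|V|\le2\sqrt{qq'}.\tag{6}$$

We will compare $V$ with the positive operator
$$B=4F-H_1-H_2\ge2F.$$

## 3. From an operator inequality to the free energy

**Proposition 4.** *Suppose that $T\ge1$ and that $V\le DB$ for some $D\ge1$. Put $\Lambda=1+\log_+\big(I_2(F)/(T^2p_T)\big)$. Then*
$$F(\rho,\beta)\ge\big(1-C(\rho D\Lambda)^{1/3}\big)F.$$

By (4), $\Lambda\le C$ whenever $\alpha<1$.

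*Proof.* Set $\delta=\rho D\Lambda$. Since $F(\rho,\beta)\ge0$, we may assume $\delta\le\frac14$. Then $\rho\le\rho D\le\frac14$.

**Step 1: a test vector.** Let $g(x)$ be the function $\prod_{i=1}^d(1-|x_i|/\ell)_+$, normalized in $\ell^2$. Its Fourier transform $\hat g$ is a multiple of a product of Fejér kernels, so $\hat g\ge0$. Also $g\le C\ell^{-d/2}$ and $\sum_xg(x)\ge\ell^{d/2}$.

By (2), $\phi_F(x)\ge cT\ell^{-d}I_2(F)^{-1/2}$ on the support of $g$. Hence, for a constant $C_0\ge1$,

$$\langle g,\phi_F\rangle^2\ge c\,\frac{T^2p_T}{I_2(F)}\ge e^{-b},\qquad b:=C_0\Lambda.\tag{7}$$

**Step 2: a bound in every environment.** We claim that there is a random variable $\zeta\in(0,1]$, a function of $Y_T$, such that

$$U_T\ge\zeta\,gg^{\top}\ \text{ entrywise},\qquad\mathbb E[\log^2\zeta]\le C.\tag{8}$$

Tile $\mathbb Z^d$ by cubes of side $\ell$. Let $Q$ be the cube containing $Y_T$, and put $\pi=\sum_{z\in Q}p_{\rho T}(z)$. For $x,x'$ in the support of $g$, drop the reward and apply (2):
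$$U_T(x,x')\ge p_{(1-\rho)T}(x'-x+Y_T)\ge\sum_{z\in Q}p_{\rho T}(z)\,p_{(1-2\rho)T}(x'-x+Y_T-z)\ge c\pi\ell^{-d}.$$
So the entrywise bound holds with $\zeta=c\pi$.

The law of $Y_T$ is $p_{\rho T}(\cdot)$, and at most $(2r+2)^d$ cubes meet $\{|x|\le r\ell\}$. By (3), for $u\le1$ and $r\ge1$,
$$\mathbb P(\pi\le u)\le Cr^{-c}+(2r+2)^du.$$
Taking $r=u^{-1/(2d)}$ gives $\mathbb P(\pi\le u)\le Cu^{c}$, which proves (8).

**Step 3: one block.** For an integer $n\ge b+1$, let $t=nT$ and $N=\langle g,U_tg\rangle$. By (5), the spectral theorem and (7),
$$\mathbb EN\ge\langle g,\phi_F\rangle^2e^{Ft}\ge e^{n-b}.$$

Consider
$$m(r)=\big\langle g\otimes g,\ e^{t(H_1+H_2+rV)}\,g\otimes g\big\rangle.$$
By (5), $m(0)=(\mathbb EN)^2$ and $m(\rho)=\mathbb EN^2$. The hypothesis says $H_1+H_2+V/D\le4F$, so $m(1/D)\le e^{4n}$.

The function $m$ is log-convex. To see this, note that $H$ is the potential $\beta-q$ plus the generator of a process $\xi_s$ on the torus that is resampled uniformly at rate $\beta$. For two independent stationary copies, the Feynman–Kac formula gives
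$$m(r)=E\Big[\hat g(\xi_0)\hat g(\xi_0')\hat g(\xi_t)\hat g(\xi_t')\exp\int_0^t(2\beta-q-q'+rV)(\xi_s,\xi_s')\,ds\Big].$$
Since $\hat g\ge0$, Hölder's inequality gives log-convexity. Consequently
$$\frac{\mathbb EN^2}{(\mathbb EN)^2}\le\Big(\frac{m(1/D)}{m(0)}\Big)^{\rho D}\le e^{4\rho Dn}.$$
By Chebyshev's inequality,
$$\varepsilon:=\mathbb P(N<e^{n-b-1})\le\min\{1,\,4(e^{4\rho Dn}-1)\}\le C\rho Dn.$$

On this exceptional event we use (8) on each of the $n$ subintervals of length $T$. It gives $N\ge\zeta_1\cdots\zeta_n$, where each $\zeta_i$ has the law of $\zeta$. By Cauchy–Schwarz,

$$\mathbb E\log N\ge(1-\varepsilon)(n-b-1)-Cn\sqrt\varepsilon\ge n-b-1-Cn\sqrt{\rho Dn}.\tag{9}$$

**Step 4: concatenation.** Divide time into intervals of lengths $T,nT,T,nT,\dots$, and apply (8) on those of length $T$. Since $g\le1$,
$$Z_{k(n+1)T}\ge(U_{k(n+1)T}\,g)(0)\ge g(0)\prod_{i=1}^k\zeta_i'N_i,$$
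where the $\zeta_i'$ and $N_i$ are independent copies of $\zeta$ and $N$. The law of large numbers, the monotonicity of $Z_t$ in $t$, and (9) give
$$\frac{F(\rho,\beta)}F\ge\frac{\mathbb E\log\zeta+\mathbb E\log N}{n+1}\ge1-\frac{C\Lambda}n-C\sqrt{\rho Dn}.$$
Choose $n=\lceil(b+1)\delta^{-1/3}\rceil$. Both error terms are then at most $C\delta^{1/3}$. ∎

## 4. The operator inequality and disorder irrelevance

For a bounded function $w(\xi,\xi')\ge0$, let $[w]$ be the least constant such that $w\le[w]B$. The identity $\|A^*A\|=\|AA^*\|$ with $A=w^{1/2}B^{-1/2}$ gives the Birman–Schwinger formula
$$[w]=\|w^{1/2}B^{-1}w^{1/2}\|.$$
Let $G_\lambda=(\lambda-H)^{-1}$, and let $P_\lambda$ be the orthogonal projection onto $\phi_\lambda$.

**Lemma 5.** *We have*
$$B^{-1}\le\int_{2F}^\infty G_\lambda\otimes G_\lambda\,d\lambda,\qquad\text{and}\qquad0\le G_\lambda\le\frac1{\lambda+q}+\frac2\lambda P_\lambda\quad\text{for }\lambda\ge2F.$$

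*Proof.* For $x,y>0$,
$$\frac1{x+y}=\int_0^\infty\frac{ds}{(s+x+y)^2}\le\int_0^\infty\frac{ds}{(s+x)(s+y)}.$$
Applying this to the commuting operators $2F-H_1$ and $2F-H_2$ gives the first inequality.

Since $H$ is a rank-one perturbation of $-q$ and $1/\beta=I_1(F)$,
$$G_\lambda=\frac1{\lambda+q}+\frac{I_2(\lambda)}{I_1(F)-I_1(\lambda)}P_\lambda.$$
For $\lambda\ge2F$, the denominator satisfies
$$I_1(F)-I_1(\lambda)=\int\frac{\lambda-F}{(F+q)(\lambda+q)}\ge\frac\lambda2I_2(\lambda).\qquad∎$$

We will also use the fact that $0\le A\le A'$ implies $A\otimes A\le A'\otimes A'$.

**Proof of Theorem 1.** The assumption $\gamma>\frac23$ means $\alpha<\frac12$. So we can fix
$$\tfrac12<\theta<1-\alpha.$$
By Cauchy–Schwarz,
$$|\langle f,\phi_\lambda\rangle|^2\le\frac{I_{2-\theta}(\lambda)}{I_2(\lambda)}\int\frac{|f|^2}{(\lambda+q)^\theta}.$$
Since $2-\theta>1+\alpha$, (4) bounds the ratio by $C\lambda^\theta$. Thus $P_\lambda\le C\lambda^\theta(\lambda+q)^{-\theta}$, and Lemma 5 gives
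$$G_\lambda\le C\lambda^{\theta-1}(\lambda+q)^{-\theta}\qquad(\lambda\ge2F).$$

Put $w=\sqrt{qq'}$, so that $(\lambda+q)(\lambda+q')\ge(\lambda+w)^2$. By Lemma 5 again,
$$w^{1/2}B^{-1}w^{1/2}\le C\int_{2F}^\infty\frac{w\,\lambda^{2\theta-2}}{(\lambda+w)^{2\theta}}\,d\lambda\le C\int_0^\infty\frac{u^{2\theta-2}}{(1+u)^{2\theta}}\,du=\frac C{2\theta-1}.$$
By (6), $V\le2w\le CB$, uniformly in $\beta$. Proposition 4 now applies with $D$ and $\Lambda$ bounded, and gives the lower bound. The upper bound is Jensen's inequality. ∎

## 5. Proof of Theorem 2

Let $M=\min(q,q')$. Decompose $V=V_e-V_o$, where
$$V_e=\sum_yJ(y)(1-\cos\xi\cdot y)(1-\cos\xi'\cdot y),\qquad V_o=\sum_yJ(y)\sin(\xi\cdot y)\sin(\xi'\cdot y).$$
Then $0\le V_e\le2M$. Also $|V_o|\le2\sqrt{qq'}$, because $\sin^2\le2(1-\cos)$.

**Lemma 6.** *We have $V\le\big([V_e]+8[M]^{1/2}\big)B$. In particular, $V\le C(1+[M])B$.*

*Proof.* Write $f=f_++f_-$ for the even and odd parts of $f$ in the variable $\xi$. The operator $B$ preserves this orthogonal decomposition. Since $H_1f_-=-qf_-$ and $H_2\le F$,
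$$\langle f_-,qf_-\rangle\le\langle f_-,Bf_-\rangle\le\langle f,Bf\rangle.$$
The function $v=V_o\mathbf 1_{\{q\ge q'\}}$ is odd in $\xi$, and $|v|\le2\sqrt{Mq}$. Hence
$$|\langle f,vf\rangle|\le2|\langle f_+,vf_-\rangle|\le4\langle f_+,Mf_+\rangle^{1/2}\langle f_-,qf_-\rangle^{1/2}\le4[M]^{1/2}\langle f,Bf\rangle.$$
The same argument in the variable $\xi'$ bounds $V_o\mathbf 1_{\{q<q'\}}$. ∎

**Lemma 7.** *If $T\ge1$ and $0\le w\le2M$, then*
$$[w]\le8+10\log T+2\int_1^T\frac{K_w(2/s)}{I_2(2/s)^2}\,ds,\qquad K_w(\lambda):=\iint\frac w{(\lambda+q)^2(\lambda+q')^2}.$$

*Proof.* By Lemma 5,
$$[w]\le\int_{2F}^\infty\big\|w^{1/2}(G_\lambda\otimes G_\lambda)w^{1/2}\big\|\,d\lambda.$$
Since $w\le4$ and $G_\lambda\le(\lambda-F)^{-1}\le2/\lambda$, the range $\lambda\ge2$ contributes at most $8$.

For $2F\le\lambda\le2$, expand the tensor square of the bound on $G_\lambda$ in Lemma 5. Using $P_\lambda\le1$ in the cross terms gives
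$$G_\lambda\otimes G_\lambda\le\frac5{\lambda(\lambda+M)}+\frac4{\lambda^2}P_\lambda\otimes P_\lambda.$$
The last operator has rank one. The integrand is therefore at most
$$\frac{10}\lambda+\frac{4K_w(\lambda)}{\lambda^2I_2(\lambda)^2}.$$
Now substitute $\lambda=2/s$. ∎

**Proof of Theorem 2.** Let
$$\bar p_t=\int_t^\infty p_s\,ds=\int\frac{e^{-tq}}q.$$
This function is bounded and decreasing, and $\bar p_t\asymp L(t)t^{-\alpha}$ for $t\ge1$. Put $a=\lambda+q$ and $a'=\lambda+q'$, so that $M\le2aa'/(a+a')$. For $\lambda=2/s$,

$$K_M(\lambda)\le\iint\frac2{aa'(a+a')}=2\int_0^\infty\Big(\int\frac{e^{-ta}}a\Big)^2dt\le2\int_0^\infty e^{-4t/s}\,\bar p_t^{\,2}\,dt\le3\int_0^s\bar p_t^{\,2}\,dt.\tag{10}$$

We insert (10) into Lemma 7 in each case.

*Case $\alpha=\frac12$.* By (4), $I_2(2/s)^2\asymp sL(s)^2$. By (10),
$$K_M(2/s)\le C\int_1^sL(u)^2\,\frac{du}u\qquad(s\ge2).$$
Restricting the integral defining $R$ to $u\in[s/2,s]$ shows that $\log T\le C(1+R(T))$. Hence $[M]\le C(1+R(T))$.

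*SRW with $d=3$.* Here $L$ has a positive limit, so the previous case gives $[M]^{1/2}\le C\log(2T)$. Moreover,
$$V_e=\tfrac13\sum_{i=1}^3(1-\cos\xi_i)(1-\cos\xi_i')\le3qq'.$$
Thus $K_{V_e}\le3\beta_0^{-2}$, and Lemma 7 gives $[V_e]\le C\log(2T)$.

*Case $\frac12<\alpha<1$ with $\varphi\to1$.* By (10), $K_M\le C$. By (4), $I_2(2/s)\asymp s^{1-\alpha}$. Hence $[M]\le CT^{2\alpha-1}$.

*Case $\alpha=1$, with $p_t\sim ct^{-2}$.* Again $K_M\le C$. For $s\ge1$,
$$I_2(2/s)\asymp I_2(1/s)=\int_0^\infty te^{-t/s}p_t\,dt\asymp\log(2s).$$
Hence $[M]\le CT/\log^2(2T)$ and $\Lambda\le C\log\log(3T)$.

In each case, Lemma 6 gives $V\le DB$ for some $D\ge1$ with $D\Lambda\le C\Theta(T)$. Proposition 4 completes the proof. ∎

## 6. Proof of Theorem 3

For $\alpha>1$, it is enough to make $X$ follow every jump of $Y$.

**Lemma 8.** *For all $\beta>\beta_0$ and $\rho\le\frac12$,*
$$F(\rho,\beta)\ge\tfrac12F-\rho\big(C+\log(\beta^2I_2(F))\big).$$

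*Proof.* Let $s$ be the first jump time of $Y$, counting jumps of size zero, and let $y$ be the size of that jump. Thus $s$ is exponential with rate $\rho$, and $y$ has law $J$.

Put $\sigma=\min(s,1)$ and $H'=H-\rho\Delta=H+\rho q$. Since $q\ge0$, the Feynman–Kac formula on the torus gives
$$e^{tH'}(0,0)\ge e^{tH}(0,0)\ge\Big(\int\phi_F\Big)^2e^{Ft}=\frac{e^{Ft}}{\beta^2I_2(F)}.$$
Force $X$ to make exactly one jump, of size $y$, during $[s-\sigma,s]$. This gives
$$U_s(0,0)=e^{sH'}(0,y)\ge e^{(s-\sigma)H'}(0,0)\,p_{(1-\rho)\sigma}(y)\ge\frac{e^{F(s-1)}}{\beta^2I_2(F)}\cdot\frac{\sigma J(y)}{2e}.$$

At the $k$-th jump time of $Y$, the partition function is at least a product of $k$ independent copies of $U_s(0,0)$. By the law of large numbers, $F(\rho,\beta)\ge\rho\,\mathbb E\log U_s(0,0)$. The lemma follows because $\mathbb Es=1/\rho$, $\mathbb E\log\sigma\ge-1$, and $J$ has finite entropy. ∎

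**Proof of Theorem 3.** Since $0\le q\le2$,
$$\beta^2I_2(F)=\frac{I_2(F)}{I_1(F)^2}\le(1+2/F)^2.$$
Taking $F$ large in Lemma 8 gives a constant $\beta_1$ with $\beta_c(\rho)\le\beta_1$ for all $\rho\le\frac12$. It therefore suffices to prove (B) and (C) for small $\rho$. By (1),

$$\beta-\beta_0=\beta\beta_0\int_0^\infty(1-e^{-t/T})p_t\,dt\le\frac{\beta\beta_0}T\int_0^T\bar p_t\,dt.\tag{11}$$

When $T\ge1$ we also have $\beta=1/I_1(F)\le F+2\le3$.

In each case below we choose a large $T$ and set $\beta=1/I_1(1/T)$. The choice ensures $F(\rho,\beta)>0$, so (11) bounds $\beta_c(\rho)-\beta_0$. For $\alpha\le1$, positivity follows from Theorem 2, because taking $c$ small makes $\rho\Theta(T)$ small.

*Case $\alpha>1$.* Here $I_2(F)\le I_2(0)=\int_0^\infty\bar p_t\,dt<\infty$. Lemma 8 allows $T=c/\rho$. The shift is at most $C/T\le C\rho$.

*Case $\alpha=1$.* Take $T=c\rho^{-1}\log^2(1/\rho)/\log\log(1/\rho)$. The shift is at most
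$$\frac{C\log T}T\le C\rho\,\frac{\log\log(1/\rho)}{\log(1/\rho)}\le C\rho.$$

*Case $\frac12<\alpha<1$.* Take $T=c\rho^{-1/(2\alpha-1)}$. The shift is at most
$$CT^{-\alpha}\le C\rho^{\alpha/(2\alpha-1)}=C\rho^{1/(2-\nu)}.$$
This completes the proof of (B).

*Case $\alpha=\frac12$.* For large $T$, the right side of (11) is at most $CL(T)T^{-1/2}\le T^{-1/3}$. For the SRW with $d=3$, take $T=e^{c/\rho}$. For $\gamma=\frac23$, take $T=R^{-1}(c/\rho)$. These choices give the first two displayed bounds of Theorem 3, and hence the SRW part of (C).

Finally, suppose $\gamma=\frac23$ and $\varphi(t)\sim(\log t)^\kappa$. Then $L(t)^2\sim c(\log t)^{-3\kappa}$, and direct integration gives, for large $T$,
$$R(T)\asymp\begin{cases}(\log T)^{1+3\kappa},&\kappa>1/3,\\(\log T)^2\log\log T,&\kappa=1/3,\\(\log T)^2,&\kappa<1/3.\end{cases}$$
Therefore $\log R^{-1}(c/\rho)\asymp\psi(\rho)$, which proves (C). ∎
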